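# Lower bounds on the rank needed for $p$-torsion in Schubert varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the product of all primes occurring as torsion in the local intersection cohomology of Schubert varieties for $GL_n$ is at most $\exp\exp(O(n^{3/2}\log n))$. Previous bounds had $n^2$ in place of $n^{3/2}\log n$. It follows that almost all primes $p$ first occur in rank at least $(\log p)^{2/3-o(1)}$. In particular, the lower bound of order $\sqrt{\log p}$ due to Goertzen–Lacabanne–Tubbenhauer–Vaz has no matching upper bound. For permutations with boundedly many rows, the setting of their examples, we show that the least rank is $(\log p)^{1+o(1)}$ for almost all $p$.

## 1. Introduction

A central problem in modular representation theory is to decide in which characteristics the Kazhdan–Lusztig polynomials compute characters. For the symmetric group $\mathfrak S_n$, this asks when the $p$-canonical basis
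$$
{}^pb_w=\sum_{x\le w}{}^pa_{x,w}\,b_x
$$
equals the Kazhdan–Lusztig basis $(b_w)$. We call $p$ a *torsion prime* for $\mathfrak S_n$ if the two bases differ. Equivalently, the integral intersection complex of some Schubert variety in $GL_n/B$ has $p$-torsion in a stalk or costalk [WB, BT]. Soergel [S] related these primes to the failure of Lusztig's character formula.

Williamson [W] discovered that torsion primes grow at least exponentially with $n$, and so obtained counterexamples to the expected bound in Lusztig's conjecture and to James's conjecture. In the other direction, Fiebig's bound [F] shows that they are at most $\exp\exp(O(n^2))$.

Let $T(p)$ be the least $n$ for which $p$ is a torsion prime for $\mathfrak S_n$. Let $T_k(p)$ be the least $n$ for which ${}^pa_{x,w}\ne0$ for some $x<w$ in $\mathfrak S_n$ such that the Robinson–Schensted shape of $x$ has at most $k$ rows. Goertzen, Lacabanne, Tubbenhauer and Vaz proved that $T(p)\le T_3(p)=O(\log p)$ [GLTV, Theorem 1C.1]. In [GLTV, Remark 1C.2] they ask how small $T(p)$ can be. They give a lower bound of order $\sqrt{\log p}$ for almost all primes, and propose a configuration of $\mathfrak{sl}_3$ webs as a candidate for a matching upper bound.

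We show that there is no matching upper bound.

**Theorem A.** *There is a constant $C$ such that, for all $n\ge2$,*
$$
\sum_{p\text{ a torsion prime for }\mathfrak S_n}\log p\ \le\ \exp\big(Cn^{3/2}\log n\big).
$$
*Consequently there is $c>0$ such that, for large $X$, all but at most $\sqrt X$ primes $p\le X$ satisfy*
$$
T(p)>c\,(\log X/\log\log X)^{2/3}.
$$

For boundedly many rows we determine the correct exponent.

**Theorem B.** *There is a constant $C$ such that $\sum_{T_k(p)\le n}\log p\le\exp(Ckn\log^2n)$ for all $k\ge 1$ and $n\ge2$. Consequently, for fixed $k\ge3$ and almost all primes $p$,*
$$
\frac{\log p}{(\log\log p)^2}\ll T_k(p)\ll\log p .
$$

The upper bound on $T_k(p)$ is the result of [GLTV]. The lower bound shows that their construction is optimal up to a factor $(\log\log p)^2$ within this class.

The exponent $n^2$ in Fiebig's bound comes from linear algebra on Bott–Samelson objects, whose rank can be $2^{\binom n2}$. We instead obtain each indecomposable object from three indecomposable objects of smaller parabolic subgroups. The new denominators are then controlled by values of ordinary Kazhdan–Lusztig polynomials. We estimate these values in Section 3, and prove the theorems in Section 4.

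## 2. Background

Throughout, $n\ge 2$, $W=\mathfrak S_n$, and $w_0$ is the longest element of $W$. For a Laurent polynomial, a matrix of Laurent polynomials, or an element of $\mathbb RW$, we write $\|\cdot\|_1$ for the sum of the absolute values of all coefficients. This norm is submultiplicative.

### 2.1. Hecke algebras and their Kazhdan–Lusztig bases

The Hecke algebra of $W$ has standard basis $(\delta_x)$, with $\delta_s^2=1+(v^{-1}-v)\delta_s$. Its Kazhdan–Lusztig basis is $b_w=\sum_x h_{x,w}\delta_x$, where $h_{w,w}=1$ and $h_{x,w}\in v\mathbb N[v]$ for $x\ne w$. The structure constants of this basis lie in $\mathbb N[v^{\pm1}]$. Put
$$
\operatorname{rk}(w)=\sum_xh_{x,w}(1),\qquad M(m)=\max\{\operatorname{rk}(w):w\in\mathfrak S_{\lfloor m\rfloor}\}.
$$
The function $M$ is non-decreasing.

Let $H=(h_{x,w})$, and let $\Theta$ be the anti-automorphism of $W\times W$ matrices given by $\Theta(A)_{x,w}=(-1)^{\ell(w)-\ell(x)}A_{ww_0,xw_0}$. The inversion formula [KL, Theorem 3.1] states that $H^{-1}=\Theta(H)$.

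We also write $b_w$ for the specialisation at $v=1$ in $\mathbb RW$. Give $\mathbb RW$ the inner product for which $W$ is orthonormal, and let $\#$ denote the sign twist. By the inversion formula, the basis dual to $(b_x)$ is
$$
d_x=\pm(b_{xw_0}w_0)^{\#}.\tag{1}
$$

For $a=\sum c_zb_z\in\mathbb RW$, put
$$
|a|=\sum|c_z|\,b_z,\qquad \|a\|_*=\sum|c_z|\operatorname{rk}(z).
$$
The norm $\|\cdot\|_*$ is submultiplicative by positivity. It is invariant under $x\mapsto x^{-1}$ and dominates $\|\cdot\|_1$. For $u$ in a standard parabolic subgroup $\mathfrak S_m$, we have
$$
\|u\|_*\le m!\,M(m)^2.\tag{2}
$$

For an interval $K\subseteq[1,n]$, let $w_K$ be the longest element of $\mathfrak S_K$, and let $e_K=b_{w_K}/|K|!$ be the averaging idempotent. Note that $\|e_K\|_*=1$. For a composition $\mu$ with $|\mu|\le n$, let $e_\mu$ be the averaging idempotent of the Young subgroup $\mathfrak S_\mu$ on the first $|\mu|$ letters.

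Let $\rho_\nu$ be the irreducible orthogonal representation labelled by $\nu$, with $\rho_{(n)}$ trivial. Let $\lambda(w)$ be the *transpose* of the Robinson–Schensted shape of $w$, so that $\lambda(w_0)=(n)$ and $\lambda(ww_0)=\lambda(w)'$. For $\mu\vdash n$, the elements $b_w$ with $\lambda(w)\trianglerighteq\mu$ span the two-sided ideal generated by $e_\mu$ [G]. Together with (1), this gives
$$
\rho_\nu(d_x)\neq0\ \Longrightarrow\ \nu\trianglelefteq\lambda(x).\tag{3}
$$

Finally, put
$$
\operatorname{ex}_j(\nu)=\sum_i\max(\nu_i-j,0)=\max_{t\ge0}(\nu_1+\dots+\nu_t-tj).
$$
This is non-decreasing in the dominance order and additive under unions of partitions. For row-wise sums it satisfies $\operatorname{ex}_{rj}(\kappa^1+\dots+\kappa^r)\le\sum_i\operatorname{ex}_j(\kappa^i)$.

### 2.2. The hybrid basis

Let $W_J=\mathfrak S_{n_1}\times\dots\times\mathfrak S_{n_r}$ be a Young subgroup, and put $M_J=\prod_iM(n_i)$. Write $y\in W$ as $u_yx_y$, where $u_y\in W_J$ and $x_y$ is minimal in $W_Jy$. Let $\lambda^i(y)$ be $\lambda$ of the $i$th component of $u_y$.

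The *hybrid basis* of Grojnowski and Haiman is $t_y=b_{u_y}\delta_{x_y}$. Let $H_J$ be its matrix in the standard basis, and write
$$
b_w=\sum_y\gamma_{y,w}t_y,\qquad \Gamma=(\gamma_{y,w})=H_J^{-1}H .
$$
Then $\Gamma$ has entries in $\mathbb Z[v]$ and is the identity modulo $v$. We need three further facts.

**(H1)** *We have $\gamma_{y,w}\in\mathbb N[v]$.* This is due to Grojnowski and Haiman [GH], and also follows from Braden's theorem [B]. Indeed, hyperbolic localisation takes the intersection complex of $w$ to a sum of shifted intersection complexes on flag varieties of the Levi subgroup, and the $\gamma_{y,w}$ are the graded multiplicities.

**(H2)** *If $\gamma_{y,w}\ne0$, then $\lambda^i(y)\trianglerighteq\lambda^i(w)$ for all $i$.* The element $b_w$ occurs in $b_{u_w}b_{x_w}$. At $v=1$ this product involves only those $t_y$ satisfying the dominance conditions, by the description of ideals above. Now apply (H1).

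**(H3)** *We have $\Gamma^{-1}=\Theta(\Gamma)$.* If $w_J$ is the longest element of $W_J$, then $u_{yw_0}=u_yw_J$ and $x_{yw_0}=w_Jx_yw_0$. So the inversion formula for $W_J$ gives $\Theta(H_J)=H_J^{-1}$, and hence $\Theta(\Gamma)=H^{-1}H_J$.

### 2.3. The diagrammatic Hecke category

We use the diagrammatic category of Elias and Williamson [EW1] for the realisation $\mathbb Z^n$ of $W$. Its objects are words $\underline y$ in the simple reflections. Its morphism spaces are free over $\mathbb Z[x_1,\dots,x_n]$, with the double leaves as a basis, and are compatible with base change.

In the Karoubi envelope over $\mathbb F_p$, the indecomposable objects have characters ${}^pb_w$, and ${}^pa_{x,w}\in\mathbb N[v^{\pm1}]$ [JW]. These are also the characters of the indecomposable parity sheaves [RW, Part III]. Over $\mathbb Q$, the indecomposable object $B_w$ has character $b_w$, and $\operatorname{End}^0(B_w)=\mathbb Q$.

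Localisation [EW1, EW2] represents morphisms faithfully by matrices over $\mathbb Q(x_1,\dots,x_n)$, with rows and columns indexed by subexpressions. The *rank* of a morphism is the rank of this matrix. An idempotent with image $B_w$ has rank $\operatorname{rk}(w)$. The non-zero entries of the generating dots and vertices are, up to sign, ratios of products of boundedly many roots. Define
$$
\|\phi\|=\max_\xi\|\phi(\xi)\|_{\mathrm{op}},
$$
where $\xi$ runs over the permutations of $(1,\dots,n)$. The matrices of $\phi\otimes\mathrm{id}$ and $\mathrm{id}\otimes\phi$ are direct sums of $W$-twists of the matrix of $\phi$. Hence $\|\cdot\|$ is submultiplicative under both composition and tensor product.

Any two reduced words for a permutation are related by $O(n^4)$ braid moves [AD]. So for words of length at most $n^2$, the double leaves can be chosen to be composites of $n^{O(1)}$ generators. Multiplying them by monomials gives the following.

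**(D)** *If $\underline y,\underline z$ have length at most $n^2$ and $|d|\le n^2$, then $\operatorname{Hom}^d(\underline y,\underline z)$ is spanned by at most $\exp(n^{O(1)})$ integral morphisms, each of norm at most $\exp(n^{O(1)})$.*

## 3. The size of Kazhdan–Lusztig polynomials

The trivial bound is $M(n)\le2^{\binom n2}$. We need the following stronger estimate.

**Proposition 3.1.** *We have $\log M(n)=O(n^{3/2}\log n)$.*

We will divide $\Gamma$ into a bounded number of blocks. The diagonal blocks are estimated at $v=1$, and the others are recovered from bar-invariance.

### 3.1. Young idempotents

Call a product $e_{K_0}e_{K_1}\cdots e_{K_l}$ a *chain* if $l\le2n$ and each interval is obtained from the previous one by adding or removing one letter.

**Lemma 3.2.** *Let $\mu$ have $k$ parts, and let $\mathfrak S_m$ permute the last $m=n-|\mu|$ letters. If $\sigma$ is minimal in $(\mathfrak S_\mu\times\mathfrak S_m)\sigma$, then $e_\mu\sigma$ is a linear combination of products of $k$ chains, with coefficients of total absolute value at most $(2n)^{kn}$. In particular, $\|e_\mu\sigma\|_*\le(2n)^{kn}$.*

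*Proof.* Let $I_1,\dots,I_k$ be the blocks of $\mu$. Factor $\sigma=\sigma_k\cdots\sigma_1$, where $\sigma_i$ is a minimal coset representative that shuffles $I_i$ with the later letters. Then
$$
e_\mu\sigma=(e_{I_k}\sigma_k)\cdots(e_{I_1}\sigma_1).
$$
It therefore suffices to treat one interval $I=[a,b-1]$, with $\sigma\in\mathfrak S_{[a,n]}$ and $\sigma^{-1}$ increasing on $I$ and on $[b,n]$. We use downward induction on $a$ to write $e_I\sigma$ as a combination of chains starting with $e_I$.

If $I$ or $[b,n]$ is empty, then $\sigma=1$. Otherwise $\sigma(a)\in\{a,b\}$. Put $I^-=[a+1,b-1]$, $I^+=[a+1,b]$ and $t=|I|$.

If $\sigma(a)=a$, write $e_I\sigma=e_I(e_{I^-}\sigma)$.

If $\sigma(a)=b$, let $c$ be the cycle with $c(a)=b$ and $c(i)=i-1$ on $I^+$. Then $e_I\sigma=(e_Ic)(e_{I^+}\sigma')$, where $\sigma'=c^{-1}\sigma$ satisfies the hypothesis for $I^+$. There are two double cosets $\mathfrak S_Ig\mathfrak S_{I^+}$ in $\mathfrak S_{[a,b]}$, according to whether $g(a)=b$. Averaging over each gives
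$$
e_Ic=(t+1)\,e_Ie_{[a,b]}e_{I^+}-t\,e_Ie_{I^-}e_{I^+}.
$$

There are at most $n$ steps. Each adds at most two factors to the chain, and multiplies the total coefficient by at most $2t+1\le2n$. $\square$

With the same notation, for any $x,y\in W$ we can write
$$
xe_\mu y=(\sigma^{-1}e_\mu)\,u\,(e_\mu\sigma')\tag{4}
$$
with $u\in\mathfrak S_m$ and $\sigma,\sigma'$ as in the lemma.

**Lemma 3.3.** *Let $\kappa\vdash n$, $j\ge1$ and $m=\operatorname{ex}_j(\kappa)$. Then for all $z\in W$,*
$$
\|\rho_\kappa(b_z)\|_{\mathrm{op}}\le n!^2(2n)^{2jn}M(m)^2 .
$$

*Proof.* Let $\mu$ list the first $j$ column lengths of $\kappa$, so that $|\mu|=n-m$. Then $\rho_\kappa$ occurs in $\mathbb RWe_\mu^\#$. In the orthonormal basis of this module indexed by cosets, the matrix entries of $b_z$ have the form $|\mathfrak S_\mu|\langle b_z,xe_\mu^\#y\rangle$. Hence
$$
\|\rho_\kappa(b_z)\|_{\mathrm{op}}\le n!\max_{x,y}|\langle b_z,xe_\mu^\#y\rangle|.
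$$
By (1), this inner product is, up to sign, the coefficient of $b_{zw_0}$ in $xe_\mu yw_0$. So it is bounded by $\|xe_\mu yw_0\|_*$. Now use (4), (2) and Lemma 3.2. $\square$

### 3.2. Entries near the diagonal

Fix $W_J$ with $r$ factors, and put $E_j(y)=\sum_i\operatorname{ex}_j(\lambda^i(y))$.

**Lemma 3.4.** *Let $j\ge\sqrt n$ be an integer and let $m\ge0$. If $E_j(y)-E_{rj}(w)\le m$, then*
$$
\gamma_{y,w}(1)\le n^{O(rjn)}\,M_J\,M(m)^2 .
$$

*Proof.* Let $d=d^J_{u_y}x_y$, where $(d^J_u)$ is the dual Kazhdan–Lusztig basis of $\mathbb RW_J$. Then $\|d\|_1\le M_J$, and $\langle b_{w'},d\rangle=\gamma_{y,w'}(1)\ge0$ for all $w'\in W$.

Let $\mu$ consist of all parts of $\lambda^1(w),\dots,\lambda^r(w)$ that exceed $rj$. It has at most $\sqrt n$ parts, and $\operatorname{ex}_{rj}(\mu)=E_{rj}(w)$. The product $b_{u_w}b_{x_w}$ contains $b_w$ and lies in the two-sided ideal generated by $e_\mu$. By (4), $b_w$ therefore has a non-zero coefficient in some $(\sigma^{-1}e_\mu)b_z(e_\mu\sigma')$ with $z\in\mathfrak S_{n-|\mu|}$. Put
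$$
Y_1=|\sigma^{-1}e_\mu|,\qquad Y_2=|e_\mu\sigma'|,\qquad Y=Y_1b_zY_2 .
$$
Then $n!^2Y$ is a non-negative integer combination of Kazhdan–Lusztig elements, and it contains $b_w$. The Plancherel formula gives
$$
\gamma_{y,w}(1)\le n!^2\langle Y,d\rangle\le n!^2M_J\max_{\rho_\nu(d)\ne0}\|\rho_\nu(Y)\|_{\mathrm{op}} .
$$
The right ideal $e_\mu\mathbb RW$ is spanned by Kazhdan–Lusztig elements, so $Y_2=e_\mu Y_2$. By Lemma 3.2, $\|Y_1\|_1$ and $\|Y_2\|_1$ are at most $(2n)^{n^{3/2}}$. It remains to bound $\rho_\nu(b_ze_\mu)$ when $\rho_\nu(d)\ne0$.

By (3), the restriction of $\rho_\nu$ to $W_J$ contains some $\rho_{\kappa^1}\boxtimes\dots\boxtimes\rho_{\kappa^r}$ with $\kappa^i\trianglelefteq\lambda^i(y)$. The Littlewood–Richardson rule gives $\nu\trianglelefteq\kappa^1+\dots+\kappa^r$, and so $\operatorname{ex}_{rj}(\nu)\le E_j(y)$.

Every constituent $\rho_\kappa$ of the $\mathfrak S_{n-|\mu|}$-module of $\mathfrak S_\mu$-invariants in $\rho_\nu$ satisfies $\nu\trianglerighteq\mu\cup\kappa$. Therefore
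$$
\operatorname{ex}_{rj}(\kappa)\le E_j(y)-E_{rj}(w)\le m .
$$
Lemma 3.3, applied to $\mathfrak S_{n-|\mu|}$, completes the proof. $\square$

### 3.3. The bar involution

Write $\overline{\delta_y}=\sum_xR_{x,y}\delta_x$ and $R=(R_{x,y})$.

**Lemma 3.5.** *We have $\log\|R\|_1=O(n^{3/2}\log n)$.*

*Proof.* Consider a right module induced from a one-dimensional representation of a Young subalgebra with $t$ blocks, each block acting by the trivial or the sign character. It has a basis of words in $t$ ordered letters. The generator $\delta_{s_i}$ acts on the letters $(a,b)$ in positions $i,i+1$ by
$$
(a,b)\mapsto\begin{cases}(b,a)&a<b,\\ (b,a)+(v^{-1}-v)(a,b)&a>b,\\ v^{-1}(a,a)\ \text{ or }\ -v\,(a,a)&a=b.\end{cases}
$$
Apply $\delta_{s_i}\delta_{s_{i+1}}\cdots\delta_{s_l}$ to a word. One letter is carried to the right, and it strictly decreases whenever the term with coefficient $v^{-1}-v$ is chosen. This happens fewer than $t$ times, so the result has norm at most $(2n+1)^t$. The same holds for the barred generators, where the carried letter increases instead.

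Each $\delta_x$ is a product of at most $n$ such runs. So the trace of $\delta_{x^{-1}}\overline{\delta_y}$ on this module has norm at most $n!(2n+1)^{2tn}$.

By Giambelli's formula, a Schur function of degree $n$ is a determinant of hook Schur functions, of size at most $\sqrt n$. Each hook is a signed sum of at most $n$ products of a complete and an elementary symmetric function. Hence each irreducible character $\chi_\nu$ is a signed sum of $n^{O(\sqrt n)}$ of the induced characters above, with $t\le2\sqrt n$. This gives
$$
\|\chi_\nu(\delta_{x^{-1}}\overline{\delta_y})\|_1\le n^{O(n^{3/2})}.
$$

The decomposition of the standard trace [GP] gives
$$
R_{x,y}=\sum_\nu\chi_\nu(\delta_{x^{-1}}\overline{\delta_y})\;v^{\sum_i\nu_i(\nu_i-1)}\prod_{h}\frac{1-v^2}{1-v^{2h}},
$$
where $h$ runs over the $n$ hook lengths of $\nu$. Expand the product as a power series in $v$. The exponents of $v$ in $R_{x,y}$ and in the character values are $O(n^2)$ in absolute value. So only terms of degree $O(n^2)$ are needed, and these have total norm $n^{O(n)}$. $\square$

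### 3.4. Proof of Proposition 3.1

Fix $L=10^4$ and $r=10^{12}$, and let $n\ge r$. Choose $W_J$ with $r$ factors, each of size at most $\lceil n/r\rceil$. Put $j_s=r^s\lceil\sqrt n\rceil$, and define
$$
\alpha(y)=\frac1L\sum_{s=0}^{L-1}E_{j_s}(y),\qquad\beta(y)=\alpha(y)-\alpha(yw_0)\in[-n,n].
$$
Suppose $\gamma_{y,w}\ne0$. By (H2), $\alpha(y)\ge\alpha(w)$ and $\alpha(yw_0)\le\alpha(ww_0)$. Thus
$$
0\le\alpha(y)-\alpha(w)\le\beta(y)-\beta(w).
$$
Divide $W$ into at most $2L+1$ layers according to the value of $\lfloor L\beta(y)/n\rfloor$. Then $\Gamma$ is block lower triangular, with blocks $\Gamma_{il}$ for $i\ge l$.

*The diagonal blocks.* Suppose that $\gamma_{y,w}\neq0$ and $|\beta(y)-\beta(w)|\le n/L$. Then
$$
\frac1L\sum_{s=0}^{L-1}\big(E_{j_s}(y)-E_{j_{s+1}}(w)\big)=\alpha(y)-\alpha(w)+\frac{E_{j_0}(w)-E_{j_L}(w)}L\le\frac{2n}L .
$$
So Lemma 3.4 applies with some $j=j_s$ and $m=2n/L$. By (H1), it bounds $\|\gamma_{y,w}\|_1$.

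Since $\beta(yw_0)=-\beta(y)$, (H3) gives the same bound for the entries of $\Gamma_{ii}^{-1}=(\Gamma^{-1})_{ii}$. Hence all $\|\Gamma_{ii}^{\pm1}\|_1$ are at most a number $A$ with
$$
\log A\le\log M_J+2\log M(2n/L)+O(n^{3/2}\log n).
$$

*The other blocks.* Bar-invariance of the $b_w$ says that $\Gamma=R'\,\overline\Gamma$, where $R'=H_J^{-1}R\,\overline{H_J}$. By Lemma 3.5,
$$
\log\|R'\|_1\le2\log M_J+O(n^{3/2}\log n).
$$
The matrix $R'=\Gamma\,\overline\Gamma^{-1}$ is block triangular, with $R'_{ii}=\Gamma_{ii}\overline{\Gamma_{ii}}^{\,-1}$. For $i>l$, the matrix $Z=\Gamma_{ii}^{-1}\Gamma_{il}$ therefore satisfies
$$
Z-\overline Z=\Gamma_{ii}^{-1}\sum_{l\le i'<i}R'_{ii'}\,\overline{\Gamma_{i'l}} .
$$
The entries of $Z$ lie in $v\mathbb Z[v]$, so $Z$ is the positive-degree part of the right-hand side. Thus
$$
\|\Gamma_{il}\|_1\le A^2\|R'\|_1\sum_{l\le i'<i}\|\Gamma_{i'l}\|_1 ,
$$
and $\|\Gamma\|_1\le(2L+1)A\,(1+A^2\|R'\|_1)^{2L}$.

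*The recursion.* We have $M(n)\le\|H_J\Gamma\|_1\le n!\,M_J\|\Gamma\|_1$. So $F=\log M$ satisfies
$$
F(n)\le10L\Big(rF(\lceil n/r\rceil)+F(2n/L)\Big)+O(n^{3/2}\log n).
$$
Our choice of constants gives $10L\big(r^{-1/2}+(2/L)^{3/2}\big)<\tfrac12$. Induction on $n$ now yields $F(n)=O(n^{3/2}\log n)$. $\square$

## 4. The bound on torsion primes

### 4.1. Heights of idempotents

A *quasi-idempotent for $w$* is an integral degree-zero endomorphism $\phi$ of a reduced word for $w$ such that $\phi^2=c\phi$ for some non-zero integer $c$, and $\phi/c$ has image isomorphic to $B_w$. These exist, by clearing denominators. Each matrix $\phi(\xi)/c$ is an idempotent of trace $\operatorname{rk}(w)$, so $1\le|c|\le\|\phi\|$. Define
$$
\eta(w)=1+\inf_\phi\log\|\phi\|.
$$

**Lemma 4.1.** *The sum of $\log p$ over the primes with ${}^pb_w\ne b_w$ is at most $\eta(w)$.*

*Proof.* If $p\nmid c$, then $\phi/c$ is defined over $\mathbb Z_{(p)}$. Its reduction modulo $p$ cuts out an object with the same character $b_w$. So $b_w$ is an $\mathbb N[v^{\pm1}]$-combination of $p$-canonical basis elements. Since all ${}^pa_{x,z}$ lie in $\mathbb N[v^{\pm1}]$, this forces ${}^pb_w=b_w$. Hence the primes in question all divide $c$. $\square$

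In the next estimate, the ranks of the Bott–Samelson objects do not appear as a factor.

**Proposition 4.2.** *There is an absolute constant $C_1$ such that, if $b_w$ occurs in $b_ub_{u'}$, then*
$$
\eta(w)\le n^{C_1}\operatorname{rk}(u)\operatorname{rk}(u')\big(\eta(u)+\eta(u')\big).
$$

*Proof.* Let $\phi_u$ and $\phi_{u'}$ be quasi-idempotents for $u$ and $u'$. Put $\theta=\phi_u\otimes\phi_{u'}$, an endomorphism of the concatenated word $\underline y$. It has rank $D=\operatorname{rk}(u)\operatorname{rk}(u')$. Its image contains a shift of $B_w$ by some $d$ with $|d|\le n^2$.

Fix a reduced word $\underline w$ and a decomposition $\underline w=B_w\oplus B'$ over $\mathbb Q$. Consider the endomorphisms
$$
f=\pi\theta\iota\in\operatorname{End}^0(\underline w),
$$
where $\iota\colon\underline w\to\underline y$ and $\pi\colon\underline y\to\underline w$ have the opposite degrees $\pm d$ determined by this shift. Write $\iota$ and $\pi$ as linear combinations of the spanning sets in (D), and regard the coefficients as parameters. Every such $f$ has rank at most $D$. For some rational values of the parameters, $f$ is the projector onto $B_w$.

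Let $\epsilon\in\mathbb Q$ be the $B_w$-component of $f$. As $B_w$ is not a summand of $B'$, the off-diagonal components of $f$ lie in the radical of $\operatorname{End}^0(\underline w)$. So the localised matrix of $f$ has characteristic polynomial $(t-\epsilon)^{\operatorname{rk}(w)}\chi(t)$, where $\chi$ is the characteristic polynomial of the $B'$-component.

The polynomial $\chi$ has at most $D$ non-zero roots, counted with multiplicity. Therefore
$$
g(t)=t^{2D+1-\deg\chi}\chi(t)
$$
is a monic polynomial of degree $2D+1$, divisible by $t^{D+1}$.

The value $g(\epsilon)$ is a polynomial of degree at most $4D+2$ in the parameters. It equals $1$ when $f$ is the projector onto $B_w$. So we can choose integer parameters in $[0,4D+2]$ with $g(\epsilon)\ne0$. Then $f$ is integral, and (D) together with $D\le2^{n^2}$ gives
$$
\log\|f\|\le\log\|\phi_u\|+\log\|\phi_{u'}\|+n^{O(1)} .
$$

The ring of integral degree-zero endomorphisms of $\underline w$ is a finite $\mathbb Z$-algebra. So the eigenvalues of $f$ are algebraic integers. An algebraic integer in $\mathbb Q(x_1,\dots,x_n)$ lies in $\mathbb Z$, and hence $\epsilon\in\mathbb Z$ and $g\in\mathbb Z[t]$. The characteristic polynomial is unchanged by specialisation at $\xi$, so every root of $g$ has absolute value at most $\|f\|$.

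We claim that $\phi=g(f)$ is a quasi-idempotent for $w$, with $c=g(\epsilon)$. The generalised $\epsilon$-eigenspace of $f$ is a summand of $\underline w$ of rank $\operatorname{rk}(w)$. Its projector has $B_w$-component $1$, so this summand is isomorphic to $B_w$. Since $\operatorname{End}^0(B_w)=\mathbb Q$, the morphism $f$ acts on it as the scalar $\epsilon$.

By Cayley–Hamilton, $g(f)$ vanishes on the generalised eigenspaces for the other non-zero eigenvalues. It also vanishes on the nilpotent part, because $f$ has rank at most $D$ and $t^{D+1}$ divides $g$. This proves the claim.

Finally, $\|\phi\|\le(2\|f\|)^{2D+1}$. Taking logarithms, and then infima over $\phi_u$ and $\phi_{u'}$, gives the result. $\square$

### 4.2. Proof of Theorem A

We use the factorisation underlying the "stooge sort" algorithm. Let $K$ be an interval of size $m\ge3$, and put $m'=\lceil2m/3\rceil$. Let $K^-$ and $K^+$ consist of the first and the last $m'$ letters of $K$. Then every $w\in\mathfrak S_K$ has a factorisation
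$$
w=u_1u_2u_3,\qquad u_1,u_3\in\mathfrak S_{K^-},\quad u_2\in\mathfrak S_{K^+},\tag{5}
$$
in which lengths add.

To see this, sort the entries of $w$ in the positions $K^-$, then in $K^+$, then in $K^-$ again. Each sort removes a right factor, with lengths adding. Since $|K^-\cap K^+|\ge m-m'$, the first sort leaves the $m-m'$ largest entries in $K^+$. The second puts them in their final positions, and the third reaches the identity.

Let $\eta_m$ be the maximum of $\eta(w)$ over all $w\in\mathfrak S_K$ with $K$ an interval of size at most $m$. Then $\eta_2=1$. In (5), $b_{u_1u_2}$ occurs in $b_{u_1}b_{u_2}$, and $b_w$ occurs in $b_{u_1u_2}b_{u_3}$. Two applications of Proposition 4.2 give
$$
\eta_m\le3n^{2C_1}M(m)^4\,\eta_{m'} .
$$
Iterate from $m_0=n$. There are $O(\log n)$ steps, and the sizes satisfy $m_i\le(2/3)^in+3$. By Proposition 3.1,
$$
\log\eta_n\le O(\log^2n)+4\sum_i\log M(m_i)=O(n^{3/2}\log n).
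$$
Summing Lemma 4.1 over the $n!$ elements of $W$ proves the first assertion.

Every prime with $T(p)\le n$ is a torsion prime for $\mathfrak S_n$. So there are at most $2\exp(Cn^{3/2}\log n)$ such primes. For $n=\lfloor c(\log X/\log\log X)^{2/3}\rfloor$, with $c$ small and $X$ large, this number is at most $\sqrt X$. $\square$

### 4.3. Proof of Theorem B

**Lemma 4.3.** *If $\lambda(y)$ has at most $k$ parts, then $\log\eta(y)=O(kn\log^2n)$.*

*Proof.* We first treat the elements $w_K$. For $|K|\le 2$ we have $\eta(w_K)=1$. For larger $K$, (5) shows that $b_{w_K}$ occurs in $b_{w_{K^-}}b_{w_{K^+}}b_{w_{K^-}}$. Any $b_z$ occurring in the product of the first two factors has $\operatorname{rk}(z)\le n!^2$. Proposition 4.2 therefore gives
$$
\eta(w_K)\le n^{O(n)}\max\big(\eta(w_{K^-}),\eta(w_{K^+})\big).
$$
After $O(\log n)$ steps we obtain $\log\eta(w_K)=O(n\log^2n)$.

Now let $\mu=\lambda(y)$; we may assume $k\le n$. The element $b_y$ lies in the ideal generated by $e_\mu$. By (4) and Lemma 3.2, it occurs in a product $e_{K_1}\cdots e_{K_l}$ of at most $2k$ chains, with $l=O(n^2)$.

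Suppose that $a=ae_K$. If $K'\subset K$, then $ae_{K'}=a$. If $K'$ is obtained by adding one letter to $K$, then $ae_{K'}\in|K'|^{-1}a\,\mathbb ZW$. Hence every consecutive subproduct of $e_{K_1}\cdots e_{K_l}$ lies in $N^{-1}\mathbb ZW$ for some integer $N\le(n!\,n^{2n})^{2k}$.

Such a subproduct has non-negative Kazhdan–Lusztig coefficients and has $\|\cdot\|_*=1$. So each $b_z$ occurring in it satisfies $\operatorname{rk}(z)\le N\le n^{O(kn)}$.

Split the product into two halves. By positivity, $b_y$ occurs in some $b_ub_{u'}$, where $b_u$ occurs in the first half and $b_{u'}$ in the second. Apply Proposition 4.2, and repeat with each half. After $O(\log n)$ rounds, each costing a factor $n^{O(kn)}$, we reach the elements $w_{K_i}$. $\square$

**Lemma 4.4.** *If ${}^pb_{xw_0}=b_{xw_0}$, then ${}^pa_{x,w}=0$ for all $w\ne x$.*

*Proof.* This is a consequence of the modular Koszul duality of Achar and Riche [AR, §2]. For perverse $\mathbb F_p$-sheaves on $GL_n/B$, their result gives the composition multiplicities
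$$
[\Delta_u:\mathrm{IC}_z]={}^ph_{uw_0,zw_0}(1),
$$
where ${}^pb_w=\sum_u{}^ph_{u,w}\delta_u$.

Put $y=xw_0$. If ${}^pb_y=b_y$, the parity sheaf indexed by $y$ is $\mathrm{IC}_y$. Its class is therefore $\sum_u(-1)^{\ell(y)-\ell(u)}h_{u,y}(1)[\Delta_u]$. For $w\ne x$, taking the multiplicity of $\mathrm{IC}_{ww_0}$ gives
$$
0=\sum_u(-1)^{\ell(y)-\ell(u)}h_{u,y}(1)\,{}^ph_{uw_0,w}(1)=\langle d_x,{}^pb_w\rangle={}^pa_{x,w}(1).
$$
As ${}^pa_{x,w}$ has non-negative coefficients, it is zero. $\square$

Suppose that ${}^pa_{x,w}\ne0$, where $x<w$ and $x$ has at most $k$ rows. Then $\lambda(xw_0)$ has at most $k$ parts, and ${}^pb_{xw_0}\ne b_{xw_0}$ by Lemma 4.4. Apply Lemmas 4.1 and 4.3, and sum over all such $x$ in all ranks up to $n$. This proves the first assertion of Theorem B.

For fixed $k$, take $n=\lfloor c\log X/(\log\log X)^2\rfloor$ with $c$ small. For large $X$, at most $\sqrt X$ primes satisfy $T_k(p)\le n$, which gives the lower bound. The upper bound is [GLTV, Theorem 1C.1]. $\square$

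**Remark.**

(i) Theorem A also gives $T(p)\gg(\log\log p/\log\log\log p)^{2/3}$ for *every* large prime $p$.

(ii) Our results do not exclude a sparse sequence of primes with $T(p)=O(\sqrt{\log p})$, a possibility raised in [GLTV, Remark 1D.3].

(iii) Without a bound on the number of rows, we have not determined the order of $T(p)$. For almost all $p$, it lies between $(\log p)^{2/3-o(1)}$ and $O(\log p)$.

We expect the smaller exponent to be the correct one.

**Conjecture.** *For almost all primes $p$, we have $T(p)=(\log p)^{2/3+o(1)}$.*
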